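\documentclass{article}
\usepackage[a4paper, total={6.3in, 9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Wf}{W_{\mathrm f}}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\We}{W_{\mathrm e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Adm}{Adm}
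\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\Cov}{Cov}

\title{The whole fleet\\[0.5em]\large\textit{Lower Bruhat intervals in arbitrary affine Weyl groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We split every affine Weyl group into finitely many explicit classes, on each of which the size of a lower Bruhat interval is a fixed linear combination of the volumes of the faces of a permutohedron. We deduce this from a formula with $2^n$ terms, where $n$ is the rank, for the length generating function of the interval. In particular, the conjectures stated by Castillo, de la Fuente, Libedinsky and Plaza in \emph{Paper BOAT} hold in every type. The same formulas hold for admissible sets.
\end{abstract}

\section{Introduction}

In \cite{size}, Castillo, de la Fuente, Libedinsky and Plaza counted the elements below $\theta(\lambda)$, the longest element of the double coset attached to a dominant coweight $\lambda$ in an affine Weyl group of rank $n$. Their answer is a \emph{geometric polynomial}, that is, a linear combination with constant coefficients of the volumes
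\[
V_J(\lambda)=\Vol_{|J|}\Conv(W_J\cdot\lambda),\qquad J\subset[n]=\{1,\dots,n\},
\]
of the faces of the permutohedron of $\lambda$. They predicted that the group can be partitioned so that a formula of this kind holds on each part.

In the sequel \cite{boat} they made this precise for the lowest two-sided Kazhdan--Lusztig cell. For dominant elements in type $\widetilde A_n$ they tiled the intervals by sets called Paper Boats, and showed that the size is a quasi-polynomial when all coordinates of $\lambda$ are at least $2$. They obtained a geometric polynomial for dominant elements in type $\widetilde A_3$; the types $\widetilde A_1$, $\widetilde A_2$, $\widetilde B_2$ were already known. Bogart, Castillo, de la Fuente and Plaza \cite{BCFP} have since characterized geometric polynomials by differential equations, with this problem in mind. To our knowledge, even polynomiality has remained open for dominant elements in type $\widetilde A_n$ with $n\ge4$.

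This paper treats all elements in all types. We now describe the results.

\subsection*{The geometric formula for all elements}

We work in the extended affine Weyl group $\We=\Lambda^\vee\rtimes\Wf$, which contains the affine Weyl group $\Wa$. For $x\in\We$ let $\I(x)=\{y\mid y\le x\}$, let $\bar x\in\Wf$ be the linear part of $x$, and let $\lambda(x)$ be the dominant coweight in the $\Wf$-orbit of $x(\mathbf 0)$.

\begin{definition}\label{def:class}
Two elements of $\We$ are in the same \emph{class} if they have the same linear part and their alcoves lie in the same region of the Shi arrangement. This arrangement consists, for each positive root, of the two hyperplanes orthogonal to it that enclose the fundamental alcove $\A_\id$.
\end{definition}

There are at most $|\Wf|(h+1)^n$ classes, where $h$ is the Coxeter number \cite{Shi}.

\begin{lettertheorem}\label{thmA}
For every class $\mathcal C$ there are real numbers $\mu_{J,\mathcal C}$, with $\mu_{[n],\mathcal C}=1/\Vol(\A_\id)$, such that
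\[
|\I(x)|=\sum_{J\subset[n]}\mu_{J,\mathcal C}\,V_J(\lambda(x))\qquad\text{for all }x\in\mathcal C .
\]
\end{lettertheorem}

This confirms the prediction of \cite{size}. It is the limit at $q=1$ of a finer statement. Let $\nu_J$ be the sum of the positive roots that are not in the span of $\{\alpha_j\mid j\in J\}$.

\begin{lettertheorem}\label{thmB}
For every class $\mathcal C$ there are rational functions $c_{J,\mathcal C}(q)$ such that
\[
\sum_{y\le x}q^{\ell(y)}=\sum_{J\subset[n]}c_{J,\mathcal C}(q)\,q^{\lr{\lambda(x)}{\nu_J}}\qquad\text{for all }x\in\mathcal C .
\]
\end{lettertheorem}

The coefficients are given by \eqref{eq:cJ} and \eqref{eq:cJC}. The left-hand side records the Betti numbers of an arbitrary Schubert variety in the affine flag variety. For the asymptotics of such numbers in the affine Grassmannian, see \cite{BGH}.

\subsection*{Tiling lower intervals}

The lowest two-sided cell is parametrized in \cite{boat} by elements $\Theta(a,\lambda,b,\sigma)$, where $\lambda$ is a dominant coweight and $(a,b,\sigma)$ ranges over a finite set; we recall this in Section~\ref{sec:cell}. Fix $a,b,\sigma$ and put
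\[
\I_\lambda=\I(\Theta(a,\lambda,b,\sigma)),\qquad PB(\lambda)=\I_\lambda\setminus\bigcup_{\mu\lessdot\lambda}\I_\mu ,
\]
where $\lessdot$ is the covering relation of the dominance order on dominant coweights. For $\lambda=\sum\lambda_i\varpi_i^\vee$ let $\lambda^\circ=\sum\min(\lambda_i,2)\varpi_i^\vee$. The $3^n$ fibers of $\lambda\mapsto\lambda^\circ$ are the \emph{zones}.

\begin{lettertheorem}\label{thmC}
The following hold in every type and for every dominant coweight $\lambda$.
\begin{enumerate}[(i)]
\item $|\I_\lambda|=\sum_J\mu_{J,a,b}V_J(\lambda)$, for unique real numbers $\mu_{J,a,b}$ independent of $\lambda$.
\item $\I_\lambda$ is the disjoint union of the sets $PB(\mu)$ over the dominant $\mu\le\lambda$.
\item There is a bijection $PB(\lambda^\circ)\to PB(\lambda)$ that translates each alcove by a vector in $\Wf\cdot(\lambda-\lambda^\circ)$. In particular $|PB(\lambda)|$ is constant on zones. If $a=\sigma=\id$, the bijection carries the dominant alcoves onto the dominant alcoves, translating all of them by $\lambda-\lambda^\circ$.
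\item If $\lambda_i\ge2$ for all $i$, then $|PB(\lambda)|=|\Wf|^2$.
\end{enumerate}
\end{lettertheorem}

Part (i) proves Conjectures 1.3, 4.10 and 5.16 of \cite{boat}. Parts (ii) and (iii) prove Conjectures 2.12 and 2.13, and part (iv) proves the conjecture on the size of a generic Paper Boat made in the introduction there.

\subsection*{Admissible sets}

The method also applies to the admissible sets $\Adm(\lambda)=\bigcup_{u\in\Wf}\I(t_{u\lambda})$ of Kottwitz and Rapoport \cite{KR}, where $t_\gamma$ is the translation by $\gamma$.

\begin{lettertheorem}\label{thmD}
On the set of all dominant coweights, $|\Adm(\lambda)|$ is a geometric polynomial in $\lambda$. Moreover $\sum_{y\in\Adm(\lambda)}q^{\ell(y)}=\sum_Jc_J(q)\,q^{\lr{\lambda}{\nu_J}}$ for rational functions $c_J(q)$ independent of $\lambda$.
\end{lettertheorem}

\subsection*{The Bruhat order seen from infinity}

We describe $\I(x)$ by one inequality for each ray of the fan of Weyl chambers, using Lusztig's generic order \cite{Lus} and its parabolic versions. Criteria of this kind are due to Schremmer \cite{Sch} for lower intervals, in terms of the quantum Bruhat graph, and to Haines and He \cite{HH} for admissible sets. What we add is a restriction on which inequalities can fail together (Proposition~\ref{prop:tool}(a)). It yields an inclusion--exclusion identity that respects lengths and needs no regularity hypothesis on $x$ (Proposition~\ref{prop:BG}). The shape of this identity is modeled on the Brianchon--Gram relation for polytopes and on the use of Langlands' combinatorial lemma in \cite{LR}.

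\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} introduces directed ideals, a family of sets containing lower intervals and admissible sets, and states our criterion. Section~\ref{sec:q} computes their length generating functions. Section~\ref{sec:geo} lets $q$ tend to $1$, which completes Theorems \ref{thmA}, \ref{thmB} and \ref{thmD}. Section~\ref{sec:boats} proves Theorem~\ref{thmC}. The proof of the criterion is postponed to Section~\ref{sec:criterion}.

\section{Directed ideals}\label{sec:prelim}

\subsection{Affine Weyl groups}

We keep the conventions of \cite{boat}, and refer to \cite{BB,Hum} for standard facts. Let $\Phi$ be an irreducible reduced root system spanning a Euclidean space $E$ of dimension $n$. Let $\alpha_i$, $\varpi_i$, $\varpi_i^\vee$ be the simple roots, fundamental weights and fundamental coweights. Write $\rho=\sum\varpi_i$, $C^+$ for the closed dominant chamber, and $\Lambda^\vee$ for the coweight lattice. For coweights, $\mu\le\lambda$ means that $\lambda-\mu\in\sum\Z_{\ge0}\alpha_i^\vee$. For $J\subset[n]$ let $\Phi_J$ and $W_J\subset\Wf$ be the corresponding root subsystem and parabolic subgroup. The vector $\nu_J=\sum_{\beta\in\Phi^+\setminus\Phi_J}\beta$ satisfies
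\begin{equation}\label{eq:nu}
\lr{\alpha_i^\vee}{\nu_J}=0\ \ (i\in J),\qquad
\lr{\alpha_i^\vee}{\nu_J}\ge2\ \text{ and }\ \lr{\varpi_i^\vee}{\nu_J}=\lr{\varpi_i^\vee}{2\rho}\ \ (i\notin J).
\end{equation}

The group $\Wa=\Z\Phi^\vee\rtimes\Wf$ is generated by the reflections in the hyperplanes $H_{\beta,m}=\{\eta\mid\lr\eta\beta=m\}$, with $\beta\in\Phi$ and $m\in\Z$. The fundamental alcove is $\A_\id=\{\eta\mid-1<\lr\eta\alpha<0\text{ for all }\alpha\in\Phi^+\}$, and $S$ is the set of reflections in its walls. Put $\A_x=x(\A_\id)$. The stabilizer $\Omega\subset\We$ of $\A_\id$ fixes the barycenter $p$ of $\A_\id$, and $\We=\Wa\rtimes\Omega$. For $x,y\in\Wa$ and $\sigma,\tau\in\Omega$, one sets $\ell(x\sigma)=\ell(x)$, and $y\tau\le x\sigma$ if and only if $\tau=\sigma$ and $y\le x$. For a reflection $r$, we have $rx<x$ exactly when the hyperplane of $r$ separates $\A_x$ from $\A_\id$.

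The \emph{Shi coordinates} of $x\in\We$ are the integers
\[
k_\beta(x)=\lfloor\lr{x(p)}{\beta}\rfloor-\lfloor\lr p\beta\rfloor,\qquad\beta\in\Phi .
\]
They do not change if $p$ is replaced by another point of $\A_\id$. Their signs determine, and are determined by, the Shi region of $\A_x$. We have $k_{-\beta}=-k_\beta$, $\ell(x)=\sum_{\beta\in\Phi^+}|k_\beta(x)|$, and
\begin{equation}\label{eq:cocycle}
k_\beta(gx)=k_\beta(g)+k_{\bar g^{-1}\beta}(x),\qquad k_\beta(t_\gamma x)=\lr\gamma\beta+k_\beta(x).
\end{equation}
Following \cite{Sch}, the set of \emph{length positive} elements for $x$ is
\[
\LP(x)=\{u\in\Wf\mid k_\beta(x)\ge0\text{ for all }\beta\in u\Phi^+\}.
\]
It is nonempty, since it contains every $u$ with $x(p)-p\in uC^+$.

\begin{lemma}\label{lem:LP}
If $\gamma\in E$ is orthogonal to every root $\beta$ with $k_\beta(x)=0$, then $u^{-1}\gamma$ is the same for all $u\in\LP(x)$.
\end{lemma}
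\begin{proof}
Let $u,u'\in\LP(x)$. A minimal gallery of chambers from $uC^+$ to $u'C^+$ writes $u'u^{-1}$ as a product of reflections $s_\beta$ with $\beta\in u\Phi^+\cap(-u'\Phi^+)$. These roots have $k_\beta(x)=0$, so $u'u^{-1}$ fixes $\gamma$.
\end{proof}

\subsection{Orders at infinity}

A \emph{ray} is a vector $v\varpi_i$ with $v\in\Wf$. The \emph{cone} $F=F(v,J)$ is spanned by the rays $v\varpi_i$ with $i\notin J$. Cones, including $F(v,[n])=\{\mathbf0\}$, are in bijection with pairs $(J,vW_J)$. Put
\[
\Phi_F=v\Phi_J,\qquad\Phi^F=v(\Phi^+\setminus\Phi_J),\qquad W_F=\Z\Phi_F^\vee\rtimes vW_Jv^{-1}\subset\Wa .
\]
The group $W_F$ is generated by the reflections in the $H_{\beta,m}$ with $\beta\in\Phi_F$. It acts simply transitively on the components of the complement of these hyperplanes, which we call \emph{$F$-alcoves}. Given $y\in\We$ and an $F$-alcove $B$, take a minimal gallery of $F$-alcoves from the one containing $\A_y$ to $B$, and reflect $y$ successively in the walls crossed. We end at the unique element of $W_Fy$ whose alcove lies in $B$. We call this \emph{walking $y$ to $B$}.

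\begin{definition}
Let $\xi\in E$. Suppose that $\A_y$ lies on the side $\lr\cdot\beta<m$ of $H_{\beta,m}$, and let $r$ be the reflection in this hyperplane. The step $y\to ry$ is \emph{$\xi$-ascending} if $\lr\beta\xi\ge0$. We write $y\preceq_\xi z$ if a possibly empty sequence of $\xi$-ascending steps leads from $y$ to $z$. For $v\in\Wf$ we abbreviate $\preceq_{v\rho}$ to $\preceq_v$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $y,z\in\We$, $\xi\in E$ and $F=F(v,J)$.
\begin{enumerate}[(i)]
\item If $y\preceq_\xi z$, then $yz^{-1}\in\Wa$, $\lr{y(p)}\xi\le\lr{z(p)}\xi$, and $t_\gamma y\sigma\preceq_\xi t_\gamma z\sigma$ for all $\gamma\in\Lambda^\vee$ and $\sigma\in\Omega$.
\item The relation $\preceq_v$ is a partial order, and it implies $\preceq_{v\varpi_i}$ for all $i$. If $\xi$ is a ray of $F$ and $g\in W_F$, then $y\preceq_\xi gy\preceq_\xi y$.
\item Let $\gamma\in\Z\Phi^\vee$. If $\lr\gamma{\varpi_i}\ge0$, then $y\preceq_{v\varpi_i}t_{v\gamma}y$. If $\gamma\ge\mathbf0$, then $y\preceq_vt_{v\gamma}y$.
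\item If $z\in W_Fy$ and $k_\beta(y)\le k_\beta(z)$ for all $\beta\in v\Phi_J^+$, then $y\preceq_vz$.
\item \emph{(Lifting.)} Let $y\preceq_\xi z$ and $s\in S$. Each of $y,ys$ is $\preceq_\xi$ at least one of $z,zs$, and each of $z,zs$ is $\succeq_\xi$ at least one of $y,ys$.
\end{enumerate}
\end{lemma}
\begin{proof}
A step as in the definition moves $y(p)$ by a positive multiple of $\beta^\vee$. Parts (i) and (ii) follow from this and the definitions.

If $\lr\beta\xi\ge0$, reflecting in the next two hyperplanes $H_{\beta,m}$, $H_{\beta,m+1}$ above $\A_y$ shows that $y\preceq_\xi t_{\beta^\vee}y$. Apply this to the roots $v\alpha_j$, and for $\xi=v\varpi_i$ also to the roots $-v\alpha_j$ with $j\neq i$. This gives (iii).

For (iv), walk $y$ to the $F$-alcove containing $\A_z$. The walk ends at $z$, and by hypothesis every step is $v\rho$-ascending.

The conclusion of (v) is transitive, so we may assume that $z=ry$ is a single step. If $z=ys$, the two pairs coincide. Otherwise $\A_y$ and $\A_{ys}$ lie on the same side of the hyperplane of $r$, so $ys\to zs$ is also $\xi$-ascending.
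\end{proof}

Note that $y$ and $ys$ are always comparable. The existence of a maximum in the next lemma is the semi-infinite Demazure product of \cite{BJK}; compare also \cite{Sch}.

\begin{lemma}\label{lem:fold}
Let $g,x\in\We$ and $v\in\Wf$. The set $\{hy\mid h\preceq_vg,\ y\le x\}$ has a $\preceq_v$-greatest element $m$. It belongs to $g\,\I(x)$. Moreover $m=hx$ for some $h\preceq_vg$, and this $h$ satisfies $\bar h^{-1}v\in\LP(x)$.
\end{lemma}
\begin{proof}
We prove everything but the last assertion by induction on $\ell(x)$. If $\ell(x)=0$, then $m=gx$. Otherwise take $s\in S$ with $x'=xs<x$, so that $\I(x)=\I(x')\cup\I(x')s$. Let $m'=h'x'\in g\,\I(x')$ be the greatest element for $x'$. By lifting, the greater of $m'$ and $m's$ is the greatest element $m$ for $x$, and it lies in $g\,\I(x)$.

If $m=m's$, take $h=h'$. If $m=m'$, let $r$ be the reflection in the wall between $\A_{m'}$ and $\A_{m's}$, so that $m'\to rm'$ is descending. Since $x'<x's$, the alcoves of $h'$ and $h'x'=m'$ lie on the same side of this wall. Hence $rh'\preceq_vh'\preceq_vg$, and $m=rm's=(rh')x$.

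Finally, suppose that $k_\beta(hx)<k_\beta(h)$ for some $\beta\in v\Phi^+$. The reflection $r$ in a hyperplane orthogonal to $\beta$ separating $\A_h$ from $\A_{hx}$ satisfies $rh\prec_vh$ and $rhx\succ_vm$, which is impossible. So $k_{\bar h^{-1}\beta}(x)\ge0$ for all $\beta\in v\Phi^+$, by \eqref{eq:cocycle}.
\end{proof}

\subsection{Directed ideals and their translates}

\begin{definition}
A \emph{directed ideal} is a finite lower set $X\subset\We$ for the Bruhat order that has a $\preceq_v$-greatest element $X_v$ for every $v\in\Wf$.
\end{definition}

By Lemma~\ref{lem:fold} with $g=\id$, every $\I(x)$ is a directed ideal. A directed ideal $X$ lies in a single coset $\Wa X$. For $y\in\Wa X$ we say that $y$ \emph{violates} the ray $\xi$ if there is no $z\in X$ with $y\preceq_\xi z$. For $\xi=v\varpi_i$ this just means that $y\not\preceq_\xi X_v$. Put
\[
N_v(y)=\{i\in[n]\mid y\text{ violates }v\varpi_i\}.
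\]
The following criterion drives the whole paper. Its proof, in Section~\ref{sec:criterion}, uses only what precedes it.

\begin{prop}\label{prop:tool}
Let $X$ be a directed ideal, $y\in\Wa X$ and $u\in\LP(y)$. For $v\in\Wf$ put $D_v=\{i\in[n]\mid v\alpha_i\notin u\Phi^+\}$.
\begin{enumerate}[(a)]
\item If $N_v(y)\subset D_v$, then $N_v(y)=\emptyset$.
\item We have $y\in X$ if and only if $y$ violates no ray, if and only if $N_u(y)=\emptyset$.
\end{enumerate}
\end{prop}

By (b), a directed ideal is determined by the elements $X_v$. For $\delta\in\Lambda^\vee$ we write $X[\delta]$ for the directed ideal with
\[
X[\delta]_v=t_{v\delta}X_v\qquad\text{for all }v\in\Wf,
\]
\emph{if there is one}. The next two lemmas give two cases in which there is.

\begin{lemma}\label{lem:adm}
If $\lambda$ is a dominant coweight, then $X[\lambda]$ exists and equals the product $X\cdot\Adm(\lambda)$. In particular $\{\id\}[\lambda]=\Adm(\lambda)$.
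\end{lemma}
\begin{proof}
If $Y$ is a lower set, so are $Y\cup Ys$ for $s\in S$ and $Y\sigma$ for $\sigma\in\Omega$. By the subword property, $X\cdot\Adm(\lambda)$ is therefore a finite lower set. It contains $X_vt_{\bar X_v^{-1}v\lambda}=t_{v\lambda}X_v$. By Lemma~\ref{lem:fold} with $g=X_v$, every element of $X\cdot\I(t_{u\lambda})$ is $\preceq_vht_{u\lambda}$ for some $h\preceq_vX_v$. Since $v^{-1}\bar hu\lambda\le\lambda$, Lemma~\ref{lem:basic}(iii),(i) give
\[
ht_{u\lambda}=t_{\bar hu\lambda}h\preceq_vt_{v\lambda}h\preceq_vt_{v\lambda}X_v .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:class}
Let $x$ and $x'=t_\gamma x$ be in the same class, and put $\delta=\lambda(x')-\lambda(x)$. Then $\delta=u^{-1}\gamma$ for every $u\in\LP(x)$, and $\I(x')=\I(x)[\delta]$.
\end{lemma}
\begin{proof}
We have $\LP(x)=\LP(x')$. If $k_\beta(x)=0$, then $k_\beta(x')=0$ and so $\lr\gamma\beta=0$. By Lemma~\ref{lem:LP}, it suffices to prove the first claim for one $u$.

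Choose $u$ with $x(\epsilon p)-\epsilon p\in uC^+$ for arbitrarily small $\epsilon>0$. Then $u\in\LP(x)$ and $x(\mathbf0)\in uC^+$. Let $\beta\in u\Phi^+$. If $k_\beta(x')=0$, then $\lr{x'(\mathbf0)}\beta=\lr{x(\mathbf0)}\beta\ge0$. Otherwise $k_\beta(x')\ge1$, and $\lr{x'(\mathbf0)}\beta=k_\beta(x')-k_\beta(\bar x')\ge0$ because $|k_\beta|\le1$ on $\Wf$. Hence $x'(\mathbf0)\in uC^+$ as well, and $\delta=u^{-1}x'(\mathbf0)-u^{-1}x(\mathbf0)=u^{-1}\gamma$.

Now let $v\in\Wf$. By Lemma~\ref{lem:fold}, $\I(x)_v=hx$ with $h\preceq_v\id$ and $\bar h^{-1}v\in\LP(x)$. Thus $\bar h\gamma=v\delta$. The same lemma for $x'$ gives
\[
t_{v\delta}\,\I(x)_v=t_{\bar h\gamma}hx=hx'\preceq_v\I(x')_v .
\]
Exchanging $x$ and $x'$ gives the opposite inequality.
\end{proof}

\section{Length generating functions}\label{sec:q}

Throughout this section $X$ is a directed ideal and $P_X(q)=\sum_{y\in X}q^{\ell(y)}$.

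\subsection{An inclusion--exclusion identity}

For a cone $F=F(v,J)$ define
\[
\ell^F(y)=\sum_{\beta\in\Phi^F}k_\beta(y),\qquad
\ell_F(y)=\ell^F(y)+\sum_{\beta\in v\Phi_J^+}|k_\beta(y)| .
\]
Both depend only on $F$. Let $Y_F$ be the set of $y\in\Wa X$ that violate every ray of $F$.

\begin{prop}\label{prop:BG}
For every $y\in\Wa X$,
\[
\sum_{F:\ y\in Y_F}(-1)^{\dim F}q^{\ell_F(y)}=
\begin{cases}q^{\ell(y)}&\text{if }y\in X,\\0&\text{otherwise.}\end{cases}
\]
\end{prop}
\begin{proof}
Fix $u\in\LP(y)$ and let $D_v$ be as in Proposition~\ref{prop:tool}. Each cone is $F(v,J)$ for a unique pair with $J\cap D_v=\emptyset$, namely the one for which $u^{-1}v$ is minimal in $u^{-1}vW_J$. For this pair $v\Phi_J^+\subset u\Phi^+$, so $\ell_F(y)$ equals $\ell_v(y):=\sum_{\beta\in v\Phi^+}k_\beta(y)$, whatever $J$ is. Writing $I=[n]\setminus J$, the sum becomes
\[
\sum_{v\in\Wf}q^{\ell_v(y)}\sum_{D_v\subset I\subset N_v(y)}(-1)^{|I|}
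=\sum_{v:\ N_v(y)=D_v}(-1)^{|D_v|}q^{\ell_v(y)} .
\]
By Proposition~\ref{prop:tool}(a), $N_v(y)=D_v$ forces $D_v=\emptyset$, that is, $v=u$. By part (b), the term $v=u$ is present exactly when $y\in X$. Finally $\ell_u(y)=\ell(y)$.
\end{proof}

\subsection{Summing over cones}

\begin{lemma}\label{lem:corner}
For $v,w\in\Wf$ there is a unique $z_X(v,w)\in\Wa X$ with linear part $w$ such that, for all $\gamma\in\Z\Phi^\vee$ and $i\in[n]$,
\[
t_{v\gamma}z_X(v,w)\text{ violates }v\varpi_i\iff\lr\gamma{\varpi_i}>0 .
\]
If $X[\delta]$ exists, then $z_{X[\delta]}(v,w)=t_{v\delta}z_X(v,w)$.
\end{lemma}
\begin{proof}
The elements of $\Wa X$ with linear part $w$ are the $t_{v\gamma}y$, for one such $y$ and $\gamma\in\Z\Phi^\vee$. Consider the integers $\lr\gamma{\varpi_i}$ for those $\gamma$ with $t_{v\gamma}y\preceq_{v\varpi_i}X_v$. They are bounded above by Lemma~\ref{lem:basic}(i). There is at least one, by Lemma~\ref{lem:basic}(iv) with $J=[n]$ and $\gamma$ deep in $-C^+$. Let $d_i$ be the largest. By Lemma~\ref{lem:basic}(iii), $t_{v\gamma}y$ violates $v\varpi_i$ if and only if $\lr\gamma{\varpi_i}>d_i$. So we may, and must, take $z_X(v,w)=t_{v\gamma}y$ with $\gamma=\sum d_i\alpha_i^\vee$. The last claim holds because the orders are invariant under translations.
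\end{proof}

Let $A_J(q)$ be the length generating series of the affine Weyl group of $\Phi_J$, with $A_\emptyset=1$. It is a rational function, given by Bott's formula \cite[\S8.9]{Hum}. Define
\begin{equation}\label{eq:cJ}
c_J(X;q)=\frac{A_J(q)}{|W_J|^2}\ \prod_{i\notin J}\frac1{1-q^{-\lr{\alpha_i^\vee}{\nu_J}}}\ \sum_{v,w\in\Wf}q^{\ell^{F(v,J)}(z_X(v,w))} .
\end{equation}

\begin{theorem}\label{thm:q}
Whenever $X[\delta]$ exists, we have
\[
P_{X[\delta]}(q)=\sum_{J\subset[n]}c_J(X;q)\,q^{\lr\delta{\nu_J}} .
\]
\end{theorem}
\begin{proof}
For $F=F(v,J)$, equation \eqref{eq:cocycle} gives
\begin{equation}\label{eq:shift}
\ell^F(t_{v\gamma}y)=\ell^F(y)+\lr\gamma{\nu_J}.
\end{equation}
With Lemma~\ref{lem:corner} this shows that $c_J(X[\delta];q)=q^{\lr\delta{\nu_J}}c_J(X;q)$. So it is enough to treat $\delta=\mathbf0$.

Fix $F=F(v,J)$. By Lemma~\ref{lem:basic}(ii), $Y_F$ is a union of orbits $W_Fy$. The linear part of any $g\in W_F$ permutes $\Phi^F$, so $\ell^F(gy)=\ell^F(g)+\ell^F(y)$ by \eqref{eq:cocycle}. In particular $\ell^F:W_F\to\Z$ is a homomorphism, and it vanishes since $W_F$ is generated by involutions. Thus $\ell^F$ is constant on each orbit. An orbit has exactly one alcove in each $F$-alcove, and $\ell_F(y)-\ell^F(y)$ counts the hyperplanes of $W_F$ that separate $\A_y$ from $\A_\id$. Therefore
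\[
\sum_{y'\in W_Fy}q^{\ell_F(y')}=A_J(q)\,q^{\ell^F(y)} .
\]
By Lemma~\ref{lem:corner}, $Y_F$ consists of the elements $t_{v\gamma}z_X(v,w)$ with $w\in\Wf$, $\gamma=\sum m_i\alpha_i^\vee\in\Z\Phi^\vee$, and $m_i\ge1$ for all $i\notin J$. Each $W_F$-orbit splits into $|W_J|$ orbits of the translation group $\Z\Phi_F^\vee$. Each of these contains exactly one element with $m_j=0$ for all $j\in J$. Put $b_i=\lr{\alpha_i^\vee}{\nu_J}$, which is positive for $i\notin J$. Using \eqref{eq:shift}, we obtain the following identity in $\mathbb Q(\!(q)\!)$:
\[
\sum_{y\in Y_F}q^{\ell_F(y)}=\frac{A_J(q)}{|W_J|}\prod_{i\notin J}\frac{q^{b_i}}{1-q^{b_i}}\ \sum_{w\in\Wf}q^{\ell^F(z_X(v,w))} .
\]
In particular each power of $q$ occurs finitely often on the left, so we may sum Proposition~\ref{prop:BG} over all $y\in\Wa X$. The sign $(-1)^{\dim F}$ turns each factor $q^{b_i}/(1-q^{b_i})$ into $1/(1-q^{-b_i})$. Each cone of type $J$ equals $F(v,J)$ for $|W_J|$ values of $v$. Hence $P_X(q)=\sum_Jc_J(X;q)$.
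\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Fix $x_0\in\mathcal C$. By Lemma~\ref{lem:class} and Theorem~\ref{thm:q}, we can take
\begin{equation}\label{eq:cJC}
c_{J,\mathcal C}(q)=q^{-\lr{\lambda(x_0)}{\nu_J}}\,c_J(\I(x_0);q).\qedhere
\end{equation}
\end{proof}

\section{The geometric formula}\label{sec:geo}

On $C^+$ we have the Minkowski decomposition $\Conv(W_J\cdot\lambda)=\sum_i\lambda_i\Conv(W_J\cdot\varpi_i^\vee)$. So $V_J$ agrees there with a homogeneous polynomial of degree $|J|$ in the variables $\lambda_j$, $j\in J$, which we also call $V_J$. Let $\partial_\eta$ be the derivative in the direction $\eta\in E$, and let $\mathcal G$ be the space of polynomials $f$ on $E$ such that
\[
\partial_{\varpi_i^\vee}\partial_{\alpha_i^\vee}f=0\qquad\text{for all }i\in[n].
\]
This space is stable under translation of the variable. The next result is due to Bogart, Castillo, de la Fuente and Plaza. We include a short proof for completeness.

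\begin{prop}[\cite{BCFP}]\label{prop:BCFP}
The $2^n$ polynomials $V_J$ form a basis of $\mathcal G$.
\end{prop}
\begin{proof}
The symbols of the $n$ operators are the quadrics $y_i\sum_j\lr{\alpha_i^\vee}{\alpha_j}y_j$. Their only common complex zero is the origin, because the principal minors of a Cartan matrix are nonzero. So they form a regular sequence, and $\dim\mathcal G=2^n$.

If $i\notin J$, then $\partial_{\varpi_i^\vee}V_J=0$. Let $i\in J$, and let $\lambda$ be regular and dominant. Inside $\lambda+\mathbb R\Phi_J$, the polytope $\Conv(W_J\cdot\lambda)$ is cut out by $\lr\cdot{w\varpi_j}\le\lr\lambda{\varpi_j}$, for $w\in W_J$ and $j\in J$. Moving $\lambda$ along $\alpha_i^\vee$ moves only the facet hyperplanes with $j=i$, at constant speed. Those facets are congruent to $\Conv(W_{J\setminus\{i\}}\cdot\lambda)$. Hence $\partial_{\alpha_i^\vee}V_J$ is a constant multiple of $V_{J\setminus\{i\}}$, and $V_J\in\mathcal G$.

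Finally, the monomial $\prod_{j\in J}\lambda_j$ occurs in no $V_{J'}$ with $J'\ne J$. Its coefficient in $V_J$ is a positive multiple of the mixed volume of the polytopes $\Conv(W_J\cdot\varpi_j^\vee)$, $j\in J$. This is positive, since they contain segments in the independent directions $\alpha_j^\vee$. So the $V_J$ are linearly independent.
\end{proof}

\begin{theorem}\label{thm:geo}
For every directed ideal $X$ there is a unique $f_X\in\mathcal G$ such that $|X[\delta]|=f_X(\delta)$ whenever $X[\delta]$ exists. The coefficient of $V_{[n]}$ in $f_X$ is $1/\Vol(\A_\id)$.
\end{theorem}
\begin{proof}
Each $c_J(X;e^t)$ is meromorphic at $t=0$. Hence we can expand
\[
G(t,\lambda):=\sum_Jc_J(X;e^t)\,e^{t\lr\lambda{\nu_J}}=\sum_{m\ge-M}G_m(\lambda)\,t^m,
\]
where each $G_m$ is a polynomial on $E$. If $X[\delta]$ exists, then $G(t,\delta)=P_{X[\delta]}(e^t)$ by Theorem~\ref{thm:q}. So $G_m(\delta)=0$ for $m<0$, and $G_0(\delta)=|X[\delta]|$. By Lemma~\ref{lem:adm} this applies to all dominant coweights, which are Zariski dense in $E$. Therefore $G_m=0$ identically for $m<0$. Density also gives the uniqueness of $f_X$.

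By \eqref{eq:nu}, the operator
\[
\partial_{\alpha_i^\vee}\big(\partial_{\varpi_i^\vee}-t\lr{\varpi_i^\vee}{2\rho}\big)
\]
kills $e^{t\lr\lambda{\nu_J}}$ for every $J$: the first factor does if $i\in J$, and the second does if $i\notin J$. So it kills $G$. Taking the coefficient of $t^0$ gives
\[
\partial_{\alpha_i^\vee}\partial_{\varpi_i^\vee}G_0=\lr{\varpi_i^\vee}{2\rho}\,\partial_{\alpha_i^\vee}G_{-1}=0 .
\]
Thus $f_X=G_0$ lies in $\mathcal G$.

Let $\lambda$ be a regular dominant coweight, $N\ge1$ and $w\in\Wf$. By Proposition~\ref{prop:tool}(b) and Lemma~\ref{lem:corner}, the $\eta$ with $t_\eta w\in X[N\lambda]$ are the points of a coset of $\Z\Phi^\vee$ satisfying
\[
\lr\eta{v\varpi_i}\le N\lr\lambda{\varpi_i}+e_{v,w,i}\qquad(v\in\Wf,\ i\in[n]),
\]
for constants $e_{v,w,i}$ independent of $N$. Without the constants these inequalities define $N\Conv(\Wf\cdot\lambda)$. The covolume of $\Z\Phi^\vee$ is $|\Wf|\Vol(\A_\id)$. Summing over $w$, we get $f_X(N\lambda)\sim N^nV_{[n]}(\lambda)/\Vol(\A_\id)$ as $N\to\infty$.
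\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmD}]
Fix $x_0\in\mathcal C$. By Lemma~\ref{lem:class}, $|\I(x)|=f_{\I(x_0)}(\lambda(x)-\lambda(x_0))$ for all $x\in\mathcal C$. Translating the variable preserves $\mathcal G$ and the top homogeneous component. So Theorem~\ref{thmA} follows from Proposition~\ref{prop:BCFP}. Theorem~\ref{thmD} is the case $X=\{\id\}$ of Theorems~\ref{thm:q} and~\ref{thm:geo}.
\end{proof}

\begin{example}
Take type $\widetilde A_2$ and $X=\{\id\}$. Then $c_{\{1,2\}}=(1+q+q^2)/(1-q)^2$, and $c_{\{1\}}=c_{\{2\}}$ by symmetry. The two remaining unknowns are determined by $P_{\Adm(\mathbf0)}=1$ and $P_{\Adm(\varpi_1^\vee)}=1+3q+3q^2$. For $\lambda=x\varpi_1^\vee+y\varpi_2^\vee$ we obtain
\[
P_{\Adm(\lambda)}(q)=\frac{1+q+q^2-3q(1+q)(q^{x+2y}+q^{2x+y})+3q(1+2q)q^{2x+2y}}{(1-q)^2},
\]
and $|\Adm(\lambda)|=3(x^2+4xy+y^2)+3(x+y)+1$. For instance, $x=y=1$ gives $1+3q+6q^2+9q^3+6q^4$, hence $25$ elements.
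\end{example}

\begin{remark}
Theorem~\ref{thmA} does not extend to arbitrary intervals by fixing the classes of both endpoints. In type $\widetilde A_2$, identify roots with coroots. The elements $t_{-k\rho}w_0$ with $k\ge2$ lie in one class, and so do the elements $t_{l\rho}w_0$ with $l\ge0$. The interval between them is the union of the double cosets $\Wf t_\mu\Wf$ over the dominant $\mu$ with $k\rho\le\mu\le l\rho$. For $k\le l<2k$ it has $36(l-k+1)^2$ elements. But it never has more than $|\I(t_{l\rho}w_0)|=6(3l^2+3l+1)$ elements. So its size is not a polynomial in $(k,l)$.
\end{remark}

\section{The Paper Boat in all types}\label{sec:boats}

\subsection{Paper Boats of a directed ideal}

Let $X$ be a directed ideal. For a dominant coweight $\lambda$ put
\[
PB_X(\lambda)=X[\lambda]\setminus\bigcup_{\mu\lessdot\lambda}X[\mu].
\]
Given $y\in\We$ and $u\in\LP(y)$, define $\kappa_u(y)\in\Lambda^\vee$ by $y=t_{u\kappa_u(y)}z_X(u,\bar y)$. Proposition~\ref{prop:tool}(b) and Lemma~\ref{lem:corner} give
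\begin{equation}\label{eq:kappa}
y\in X[\lambda]\iff\kappa_u(y)\le\lambda .
\end{equation}

For coweights congruent modulo $\Z\Phi^\vee$, let $\wedge$ and $\vee$ be the coordinatewise minimum and maximum in the basis of simple coroots. Let $\Cov(\lambda)=\{\lambda-\mu\mid\mu\lessdot\lambda\}$. The following facts also follow from Stembridge's work \cite{Ste}.

\begin{lemma}\label{lem:cov}
Let $\lambda$ be a dominant coweight and $I=\{i\mid\lambda_i\ge2\}$.
\begin{enumerate}[(i)]
\item If $\mu$ is dominant and congruent to $\lambda$, then $\lambda\wedge\mu$ is dominant and $X[\lambda]\cap X[\mu]=X[\lambda\wedge\mu]$.
\item We have $\Cov(\lambda)=\{\alpha_i^\vee\mid i\in I\}\sqcup R$, where $R$ lies in the span of the $\alpha_j^\vee$ with $j\notin I$ and depends only on the zone of $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $i$, and say that $\lambda\wedge\mu$ and $\lambda$ have the same $\alpha_i^\vee$-coordinate. Then $\lambda-\lambda\wedge\mu$ is a nonnegative combination of the other simple coroots, so $\lr{\lambda\wedge\mu}{\alpha_i}\ge\lambda_i\ge0$. The second claim follows from \eqref{eq:kappa}.

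(ii) The set $\Cov(\lambda)$ consists of the minimal $\delta>\mathbf0$ with $\lambda-\delta$ dominant. It contains $\alpha_i^\vee$ for $i\in I$, so its other elements do not involve these coroots. For $\delta\ge\mathbf0$ not involving them, $\lambda-\delta$ is dominant if and only if $\lr\delta{\alpha_j}\le\lambda_j$ for all $j\notin I$. This condition depends only on the zone.
\end{proof}

\begin{theorem}\label{thm:boats}
Let $\lambda$ be a dominant coweight and $\gamma=\lambda-\lambda^\circ$.
\begin{enumerate}[(i)]
\item $X[\lambda]=\bigsqcup_\mu PB_X(\mu)$, where $\mu$ runs over the dominant coweights $\le\lambda$.
\item Choose $u_y\in\LP(y)$ for each $y$. Then $y\mapsto t_{u_y\gamma}y$ is a bijection $PB_X(\lambda^\circ)\to PB_X(\lambda)$.
\item If $\lambda_i\ge2$ for all $i$, then $|PB_X(\lambda)|=|\Wf|^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \eqref{eq:kappa}, $X[\mu]\subset X[\lambda]$ for $\mu\le\lambda$. Let $y\in X[\lambda]$. The finite set of dominant $\mu\le\lambda$ with $y\in X[\mu]$ is closed under $\wedge$, so it has a least element $\mu_0$. If $\mu\le\lambda$ is dominant, then $y\in PB_X(\mu)$ exactly when $\mu=\mu_0$.

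(ii) We first show that the two sets have the same size. Let $I$ and $R$ be as in Lemma~\ref{lem:cov}, and put $(\Delta_ig)(\eta)=g(\eta)-g(\eta-\alpha_i^\vee)$. Inclusion--exclusion, Lemma~\ref{lem:cov} and Theorem~\ref{thm:geo} give
\[
|PB_X(\lambda)|=\sum_{T\subset\Cov(\lambda)}(-1)^{|T|}f_X\Big(\lambda-\bigvee T\Big)=\Big(\prod_{i\in I}\Delta_i\Big)g\,(\lambda),
\]
where $g(\eta)=\sum_{T\subset R}(-1)^{|T|}f_X(\eta-\bigvee T)$ and $\bigvee\emptyset=\mathbf0$. The polynomial $g$ lies in $\mathcal G$ and depends only on the zone. Since
\[
\Delta_ig(\eta)=\int_0^1(\partial_{\alpha_i^\vee}g)(\eta-t\alpha_i^\vee)\,dt,
\]
we have $\partial_{\varpi_i^\vee}\Delta_ig=0$. So $(\prod_{i\in I}\Delta_i)g$ does not involve the variables $\lambda_i$ with $i\in I$. Hence $|PB_X(\lambda)|=|PB_X(\lambda^\circ)|$.

Let $y\in PB_X(\lambda^\circ)$, $u=u_y$ and $z=t_{u\gamma}y$. As $\gamma$ is dominant, $u\in\LP(z)$, and $\kappa_u(z)=\kappa_u(y)+\gamma$. Since $\Cov(\lambda)=\Cov(\lambda^\circ)$, \eqref{eq:kappa} shows that $z\in PB_X(\lambda)$.

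For $\beta\in u\Phi^+$, both terms of $k_\beta(z)=k_\beta(y)+\lr{u\gamma}\beta$ are nonnegative. So $u\gamma$ is orthogonal to every root with $k_\beta(z)=0$. If also $z=t_{u'\gamma}y'$ with $u'=u_{y'}$, then $u'\in\LP(z)$, and Lemma~\ref{lem:LP} gives $u'\gamma=u\gamma$. Thus $y'=y$. The map is injective, hence bijective.

(iii) Here $\Cov(\lambda)$ is the set of simple coroots. By \eqref{eq:kappa}, $PB_X(\lambda)$ consists of the elements $y=t_{u\lambda}z_X(u,w)$ such that $u\in\LP(y)$. By (ii) we may assume that all $\lambda_i$ are large. Then $\LP(t_{u\lambda}z_X(u,w))=\{u\}$ for all $u,w\in\Wf$. So these $|\Wf|^2$ elements are distinct and all belong to $PB_X(\lambda)$.
\end{proof}

\subsection{The lowest two-sided cell}\label{sec:cell}

Let $\mathcal F$ be the set of $a\in\Wa$ whose alcove lies in the parallelepiped spanned by the $-\varpi_i^\vee$. For $b\in\mathcal F$ and $\lambda$ dominant, let $\theta_b(\lambda)\in\Wa$ be the element with alcove $\A_{w_0b}+\lambda$. The parametrization of \cite[\S2.2]{boat} is
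\[
\Theta(a,\lambda,b,\sigma)=\sigma a^{-1}\theta_b(\lambda)\sigma^{-1},\qquad a,b\in\mathcal F,\ \sigma\in\Omega .
\]

\begin{proof}[Proof of Theorem~\ref{thmC}]
Put $x_\lambda=a^{-1}t_\lambda w_0b\in\We$. We have $\theta_b(\lambda)=t_\lambda w_0b\tau$ for an element $\tau\in\Omega$ depending only on $\lambda$ modulo $\Z\Phi^\vee$. The map $y\mapsto\sigma y\tau\sigma^{-1}$ is an automorphism of the Bruhat order, and it acts on alcoves by the isometry $\sigma$. It carries $\I(x_\mu)$ onto $\I_\mu$ for every dominant $\mu$ congruent to $\lambda$. So we may work with the intervals $\I(x_\lambda)$.

Let $u=\bar a^{-1}$, so that $x_\lambda=t_{u\lambda}x_{\mathbf0}$. For $\alpha\in\Phi^+$, \eqref{eq:cocycle} gives
\[
k_{u\alpha}(x_\lambda)=k_\alpha(t_\lambda w_0b)-k_\alpha(a)\ge1,
\]
because $\A_{w_0b}+\lambda\subset C^+$ and $\A_a\subset-C^+$. Thus all the $x_\lambda$ lie in one class, and $\LP(x_\lambda)=\{u\}$. Lemma~\ref{lem:class} yields
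\[
\I(x_\lambda)=X[\lambda],\qquad X=\I(x_{\mathbf0}).
\]
Part (i) now follows from Theorem~\ref{thm:geo} and Proposition~\ref{prop:BCFP}. Parts (ii)--(iv), except for the last sentence of (iii), follow from Theorem~\ref{thm:boats}.

For that sentence, let $a=\sigma=\id$. Every simple reflection of $\Wf$ is then a left descent of every $x_\mu$. So the intervals and the Paper Boats are stable under left multiplication by $\Wf$, and exactly $1/|\Wf|$ of the alcoves of each Paper Boat are dominant. If $\A_y\subset C^+$, then $\LP(y)=\{\id\}$, and the bijection sends $y$ to $t_{\lambda-\lambda^\circ}y$, whose alcove is dominant. By counting, all dominant alcoves of $PB(\lambda)$ arise in this way.
\end{proof}

\section{A criterion for Bruhat order in all affine types}\label{sec:criterion}

This section proves Proposition~\ref{prop:tool}.

\subsection{From the rays of a cone to a chamber}

For $J=\emptyset$, the next lemma is the analogue for the generic order of Deodhar's criterion \cite[Theorem 2.6.1]{BB}; compare \cite{Sch}. We need a version for every cone.

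\begin{lemma}\label{lem:key}
Let $F=F(v,J)$, and let $y,z\in\We$ with $yz^{-1}\in\Wa$. Suppose that
\begin{enumerate}[(1)]
\item $y\preceq_\xi z$ for every ray $\xi$ of $F$, and
\item $k_\beta(y)\le k_\beta(z)$ for every $\beta\in v\Phi_J^+$.
\end{enumerate}
Then $y\preceq_vz$.
\end{lemma}
\begin{proof}
By \eqref{eq:nu}, $v\nu_J$ is a nonnegative combination of the rays of $F$. So (1) and Lemma~\ref{lem:basic}(i) imply
\[
\ell^F(z)-\ell^F(y)\ge\lr{z(p)-y(p)}{v\nu_J}-|\Phi^+|\ge-|\Phi^+| .
\]
If the lemma fails, we may therefore take a counterexample $(y,z)$ with $\ell^F(z)-\ell^F(y)$ minimal.

For $x\in\We$ and $s\in S$ there is a unique root $\beta$ with $k_\beta(xs)=k_\beta(x)-1$, and only $k_{\pm\beta}$ change from $x$ to $xs$. Call $s$ an \emph{$F$-descent} of $x$ if $\beta\in\Phi^F$. In that case $xs\preceq_vx$, the number $\ell^F$ drops by one, and the coordinates indexed by $\Phi_F$ do not change. Otherwise $x\preceq_\xi xs$ for every ray $\xi$ of $F$.

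\smallskip
\emph{Step 1. Every $F$-descent $s$ of $z$ is an $F$-descent of $y$, and $(ys,zs)$ is again a minimal counterexample.}

Put $y'=ys$ if $s$ is an $F$-descent of $y$, and $y'=y$ otherwise. For each ray $\xi$ of $F$, the element $y'$ is $\preceq_\xi$ both $y$ and $ys$. So lifting gives $y'\preceq_\xi zs$. Thus $(y',zs)$ satisfies (1), and it clearly satisfies (2). If we had $y'\preceq_vzs$, lifting would put $y\in\{y',y's\}$ below $zs$ or $z$, and hence $y\preceq_vz$. So $(y',zs)$ is a counterexample. Minimality forces $y'=ys$, and $\ell^F(zs)-\ell^F(ys)=\ell^F(z)-\ell^F(y)$.

\smallskip
\emph{Step 2. The linear part of $g=yz^{-1}$ lies in $vW_Jv^{-1}$.}

Choose $\eta\in\Z\Phi^\vee$ in the relative interior of $F$, and a minimal gallery from $\A_z$ to $\A_z-\eta$. Each Shi coordinate $k_\beta$ is monotone along it, with total change $-\lr\eta\beta$. So every step is an $F$-descent, and every $\beta\in\Phi^F$ has its coordinate lowered at some step. Apply $g$ to this gallery. By repeated use of Step 1, every step of the resulting gallery, which starts at $\A_y$, is an $F$-descent too. By \eqref{eq:cocycle}, $g$ sends a step that lowers $k_\beta$ to a step that lowers $k_{\bar g\beta}$. Hence $\bar g\Phi^F\subset\Phi^F$. So $\bar g$ fixes the sum $v\nu_J$ of these roots, whose stabilizer is $vW_Jv^{-1}$ by \eqref{eq:nu}.

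\smallskip
\emph{Step 3. Conclusion.}

By Step 2 we can write $y=t_{-v\gamma}g'z$, with $g'\in W_F$ and $\gamma=\sum_{i\notin J}m_i\alpha_i^\vee$, $m_i\in\Z$. For $i\notin J$ we have $\lr{z(p)-y(p)}{v\varpi_i}=m_i$, so $m_i\ge0$ by (1). Thus $y\preceq_vt_{v\gamma}y=g'z$ by Lemma~\ref{lem:basic}(iii). For $\beta\in v\Phi_J^+$ we have $\lr{v\gamma}\beta\le0$, because distinct simple roots pair nonpositively. Hence $k_\beta(g'z)\le k_\beta(y)\le k_\beta(z)$, and Lemma~\ref{lem:basic}(iv) gives $g'z\preceq_vz$. So $y\preceq_vz$, a contradiction.
\end{proof}

Taking $J=\emptyset$, we obtain for every directed ideal $X$ and every $y\in\Wa X$ that
\begin{equation}\label{eq:chamber}
N_v(y)=\emptyset\iff y\preceq_vX_v .
\end{equation}

\subsection{The criterion}

\begin{proof}[Proof of Proposition~\ref{prop:tool}]
(a) Put $J=D_v$ and $F=F(v,J)$. By hypothesis, $y\preceq_\xi X_v$ for every ray $\xi$ of $F$. Walk $X_v$ to the $F$-alcove containing $\A_\id$, and call the result $z$. Each reflection in the walk is in a hyperplane that separates the current alcove from $\A_\id$. So $z\le X_v$, and $z\in X$. By Lemma~\ref{lem:basic}(ii), $y\preceq_\xi z$ for every ray $\xi$ of $F$. By the choice of $J$ we have $v\Phi_J^+\subset-u\Phi^+$, so
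\[
k_\beta(y)\le0=k_\beta(z)\qquad\text{for all }\beta\in v\Phi_J^+ .
\]
Lemma~\ref{lem:key} gives $y\preceq_vz\preceq_vX_v$. Hence $N_v(y)=\emptyset$.

(b) An element of $X$ violates no ray, and if $y$ violates no ray then $N_u(y)=\emptyset$.

Suppose that $N_u(y)=\emptyset$. We show that $N_v(y)=\emptyset$ for all $v$, by induction on $\ell(u^{-1}v)$. If $v\ne u$, choose $j\in D_v$ and put $v'=vs_{\alpha_j}$. Then $\ell(u^{-1}v')<\ell(u^{-1}v)$, so $N_{v'}(y)=\emptyset$. Since $v'\varpi_i=v\varpi_i$ for $i\ne j$, we get $N_v(y)\subset\{j\}\subset D_v$, and (a) applies. Thus $y$ violates no ray. In view of \eqref{eq:chamber}, we have proved the following for every directed ideal $X$:
\begin{equation}\label{eq:star}
\text{if }u\in\LP(y)\text{ and }y\preceq_uz\text{ for some }z\in X,\text{ then }y\text{ violates no ray for }X.
\end{equation}

It remains to show that an element $y\in\Wa X$ that violates no ray belongs to $X$. We first treat $X=\I(x)$, by induction on $\ell(x)$. If $\ell(x)=0$, then $\lr{y(p)-p}\xi\le0$ for all rays $\xi$. So $y(p)=p$, hence $y\in\Omega$ and $y=x$.

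Otherwise take $s\in S$ with $xs<x$ and put $X'=\I(xs)$, so that $X=X'\cup X's$ is stable under right multiplication by $s$. By lifting, $ys$ violates no ray for $X$ either, and $y\in X$ if and only if $ys\in X$. So we may assume that $y<ys$. Take $u'\in\LP(ys)$. The hyperplanes that separate $\A_\id$ from $\A_{ys}$ are those that separate it from $\A_y$, together with the wall between $\A_y$ and $\A_{ys}$. Therefore $u'\in\LP(y)$ and $y\preceq_{u'}ys$. By \eqref{eq:chamber} we have $y\preceq_{u'}X_{u'}$, and $X_{u'}\in\{z,zs\}$ for some $z\in X'$. By lifting, one of $y,ys$ is $\preceq_{u'}z$, so $y\preceq_{u'}z$. By \eqref{eq:star}, $y$ violates no ray for $X'$. By induction, $y\in X'\subset X$.

Finally let $X$ be arbitrary. By \eqref{eq:chamber} we have $y\preceq_uX_u$. By \eqref{eq:star}, $y$ violates no ray for the directed ideal $\I(X_u)$. The previous case gives $y\le X_u$, and so $y\in X$.
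\end{proof}

\end{document}
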